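\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\p{\partial}
\def\E{\mathcal{E}}
\def\V{\mathcal{V}}
\def\D{\mathcal{D}}
\numberwithin{equation}{section}

\title{Classifying Hidden Symmetries in the Double Copy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the time-independent constants of particle motion, polynomial of any degree in the momenta, for all stationary diverging vacuum Kerr-Schild metrics in four dimensions and for their single copies. The gravity and gauge theory constants form isomorphic Poisson algebras, and the Carter constant is the only hidden symmetry in either theory. The result holds for every nonzero charge. In gravity it holds for every positive mass through degree two, and for all but at most finitely many masses at each higher degree. A triaxial example shows that the correspondence does not extend to the zeroth copy.
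\end{abstract}

\section{Introduction}

Gravitational amplitudes can be assembled from gauge theory data \cite{BCJ}, and the Kerr-Schild double copy \cite{MOW} gives a similar relation between exact classical solutions. Gonzo and Shi \cite{GS} added test particles and matched the energies and angular momenta of the two theories. Ball, Bencke, Chen and Volovich \cite{BBCV} then showed that the same map takes the Carter constant of Kerr \cite{Carter} to a conserved quantity of its single copy, $\sqrt{\rm Kerr}$. They proposed that hidden symmetries survive the double copy more generally, and asked how far this goes.

The evidence so far consists of constructing particular constants on backgrounds already known to be separable. This leaves open whether one theory has symmetries that the other lacks, either at higher degree in the momenta or on a less special background. Here we treat the entire stationary diverging vacuum Kerr-Schild family, which depends on a free holomorphic function, and we allow constants of any degree. We find the same algebra of constants in the two theories, apart from a possible countable set of masses that can matter only at degree three and above.

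Section \ref{sec:KS} reviews the backgrounds, and section \ref{sec:motion} reviews particle motion on them. In section \ref{sec:list} we list the constants that the two theories share and state our main result, that the list is complete. Section \ref{sec:proof} proves this at all degrees, and section \ref{sec:two} rules out exceptional masses at degree two. In section \ref{sec:zero} we give a hidden symmetry of a zeroth copy that has no counterpart in the other two theories. Section \ref{sec:disc} compares with earlier work and describes what remains open.

\section{Review of Stationary Kerr-Schild Solutions}
\label{sec:KS}

We set $2G=1$. The metric and its single copy are
\be g_{\mu\nu}=\bar g_{\mu\nu}+M\varphi\,k_\mu k_\nu, \qquad A^I_\mu=\varphi\,k_\mu\tilde c^I, \ee
with $\bar g$ flat, $k$ null and $\tilde c^I$ a constant color vector. Suppose that $g$ is a vacuum metric and that $k$ is diverging, meaning that its expansion and twist do not both vanish. Then $k$ is geodesic and shear-free, and the solution is invariant under a translation of $\bar g$ \cite{DKS,Exact}. We consider the stationary case, in which this translation is $\p_t$. With the normalization $k_\mu=(1,\vec n)$, the remaining vacuum equations give $\varphi=\frac12\vec\nabla\cdot\vec n$ up to a constant, which we absorb in $M$.

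It is convenient to label the rays by their direction $\vec n$. Let $y^A$ be coordinates on the unit sphere, with metric $\gamma_{AB}$, area form $\epsilon_{AB}$ and covariant derivative $D_A$. The rays are $\vec x=\vec V(y)+s\,\vec n(y)$ with $V$ tangent to the sphere. They are shear-free when
\be D_AV_B=\tfrac12(D\cdot V)\gamma_{AB}+a\,\epsilon_{AB} \ee
for some function $a(y)$. The Ricci identity gives $V_A+\frac12\p_A(D\cdot V)=\epsilon_A{}^B\p_Ba$, and the curl of this is
\be \label{eq:a} (D^2+2)\,a=0. \ee
In particular $a$ is analytic. Define
\be r=s+\tfrac12D\cdot V,\qquad \beta_A=-\epsilon_A{}^B\p_Ba,\qquad \Sigma=r^2+a^2. \ee
Then $\p_A\beta_B-\p_B\beta_A=-2a\,\epsilon_{AB}$, and the background becomes
\be \label{eq:bg} \bar g=-dt^2+(dr+\beta)^2+\Sigma\,\gamma,\qquad k=dt+dr+\beta,\qquad \varphi=\frac r\Sigma. \ee
We take $M>0$ and $r>0$, with $y$ in a connected, simply connected domain on which $a$ is defined. Schwarzschild is $a=0$ and Kerr is $a=a_0\cos\theta$. For these two the domain is the whole sphere.

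One tensor measures the departure from Kerr. By \eqref{eq:a}, $D_{(A}\beta_{B)}$ is traceless and divergence-free. In a stereographic coordinate $Y$ this means
\be \label{eq:S} D_A\beta_B\,dy^Ady^B=S(Y)\,dY^2+\text{c.c.} \ee
with $S$ holomorphic. It vanishes exactly when $\beta$ is a Killing form, that is, when $a$ is a first spherical harmonic. Thus $S\equiv0$ characterizes Schwarzschild and Kerr.

\section{Review of Particle Motion and Polynomial Constants}
\label{sec:motion}

A particle of color $c^I$ moves in the single copy like an electric charge $C=c^I\tilde c^I$ \cite{GS,BBCV}. We treat $C$ as a fixed nonzero number. Write
\be w=p_r,\qquad u=k^\mu p_\mu=w-p_t,\qquad P_A=p_A-w\beta_A. \ee
Since $k$ is null, the Hamiltonians $\frac12g^{\mu\nu}p_\mu p_\nu$ and $\frac12(p-C\varphi k)^2$ both take the form
\be \label{eq:H} H=\frac12(w^2-p_t^2)+\frac{\gamma^{AB}P_AP_B+2rf(u)}{2\Sigma},\qquad
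f_{\rm grav}=-\tfrac12Mu^2,\quad f_{\rm gauge}=-Cu. \ee
We denote by $\vec L$ the generators of rotations of $(y^A,p_A)$, so that $L^2=\gamma^{AB}p_Ap_B$ and $L_z=p_\phi$.

By a \emph{constant} we mean a real function that Poisson-commutes with $H$ and is polynomial in the momenta, with smooth $t$-independent coefficients defined near some point. In gravity these are sums of contractions of stationary Killing tensors with the momentum.

We use the standard fact that the Killing equation is of finite type \cite{KM,GL}. Differentiating it expresses all derivatives of order $j+1$ of a rank $j$ Killing tensor through lower ones, with coefficients rational in the metric and its derivatives. If a gauge theory constant is expanded in $p-C\varphi k$, its rank $j$ coefficient obeys the Killing equation with a source, namely the field strength contracted with the rank $j+1$ coefficient \cite{vH}. So in both theories the constants of degree at most $n$ solve a closed linear system with analytic coefficients. This has two consequences.
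\begin{itemize}
\item Every constant is analytic and extends uniquely to the whole simply connected region described above.
\item A constant is fixed by finitely many initial data at a point. The admissible data are those that satisfy the linear conditions obtained by differentiating the equations, including $t$-independence, arbitrarily often at that point.
\end{itemize}
We also use the fact that every polynomial constant of geodesic motion on the round sphere is a polynomial in $\vec L$ \cite{Thompson}.

\section{Constants Shared by Gravity and Gauge Theory}
\label{sec:list}

For a number $h$, eq.\ \eqref{eq:H} can be rearranged as
\be \label{eq:split} 2\Sigma(H-h)=\big[r^2(w^2-p_t^2-2h)+2rf(u)\big]+\big[I-2wT+w^2J\big], \ee
where
\be I=L^2-(p_t^2+2h)a^2,\qquad T=\beta^Ap_A,\qquad J=a^2+\beta^A\beta_A. \ee
Suppose that $R(y,p_A,p_t,h)$ commutes with $I$, $T$ and $J$. Then it commutes with \eqref{eq:split}, and hence with $H$ on the surface $H=h$. Therefore $R(y,p_A,p_t,H)$ is conserved, whatever the function $f$.

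If $a$ is axisymmetric we can take $R=p_\phi$. For Kerr we have $T\propto p_\phi$ and $J=a_0^2$, so we can also take $R=I$. This gives
\be \mathcal K=L^2-(p_t^2+2H)\,a_0^2\cos^2\theta. \ee
With $m^2=-2H$, the combination $\mathcal K+2a_0p_tp_\phi+a_0^2p_t^2$ is the Carter constant in gravity and the constant of \cite{BBCV} in gauge theory. Altogether we have the following algebraically independent generators.
\begin{center}
\begin{tabular}{ll}
\hline
Background & Generators\\
\hline
$a=0$ & $p_t,\ H,\ L_x,\ L_y,\ L_z$\\
$a=a_0\cos\theta$ about some axis, $a_0\neq0$ & $p_t,\ H,\ p_\phi,\ \mathcal K$\\
any other axisymmetric $a$ & $p_t,\ H,\ p_\phi$\\
any other $a$ & $p_t,\ H$\\
\hline
\end{tabular}
\end{center}
Our main result is that there is nothing else.

\medskip\noindent{\bf Theorem.} {\it Fix any background \eqref{eq:bg}.
\begin{enumerate}
\item For every $C\neq0$, every constant of the gauge theory is a polynomial in the generators.
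\item For each $n$, and for all but at most finitely many $M>0$, every gravitational constant of degree at most $n$ is a polynomial in the generators.
\item For $n\le2$ there are no exceptional values of $M$.
\end{enumerate}}

Outside a countable set of masses, the substitution $H_{\rm grav}\leftrightarrow H_{\rm gauge}$ in the generators is therefore a degree-preserving isomorphism between the full Poisson algebras of constants. It also follows that either theory has four independent commuting constants only in the first two rows of the table. Thus the integrability of the single copy picks out the black holes from the whole family.

\section{Completeness at Every Degree}
\label{sec:proof}

We use a scaling to turn the exact problem into a perturbation of a spherical one. The first order of the perturbation gives a condition on the sphere, of the same form in both theories, which we then solve.

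\subsection{Scaling}

The dilation $(t,r)\to\varepsilon(t,r)$ with $\varepsilon>0$ rescales $H$ and sends
\be \label{eq:scale} (a,M,C)\to(\varepsilon a,\varepsilon M,C). \ee
Let $H_\varepsilon$ be the Hamiltonian with $a$ replaced by $\varepsilon a$, and with $M=1$ in gravity. The original gravitational problem is equivalent to $H_{1/M}$. The original gauge problem is equivalent to $H_\varepsilon$ for every $\varepsilon>0$.

Fix $n$ and a base point. The linear conditions on initial data have coefficients that are rational in $\varepsilon$ and regular for real $\varepsilon$. Let $d_n$ be the dimension of their kernel over the field of rational functions. A nonzero minor of maximal size has finitely many zeros, so for all but finitely many $\varepsilon$ there are exactly $d_n$ linearly independent constants of degree at most $n$. In gauge theory the dimension is then $d_n$ for all $\varepsilon>0$, by \eqref{eq:scale}.

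The rational functions regular at $\varepsilon=0$ form a principal ideal domain, over which the kernel is a free direct summand. It therefore has a basis that stays independent at $\varepsilon=0$. Integrating the closed linear system gives $d_n$ families of constants
\be \label{eq:family} Q_\varepsilon=Q^{(0)}+\varepsilon Q^{(1)}+\dots \ee
whose coefficients are analytic for all $r>0$ and whose leading terms are linearly independent.

We will show that each $Q^{(0)}$ is a polynomial in the $\varepsilon\to0$ limits of the generators in the table. The top-degree parts of these limits are algebraically independent. So $d_n$ is at most the number of monomials in the generators with degree at most $n$ in the momenta. Those monomials are already independent constants of $H_\varepsilon$, and parts 1 and 2 of the theorem follow.

\subsection{Zeroth order}

We have
\be H_\varepsilon=H_0-\varepsilon\frac{wT}{r^2}+O(\varepsilon^2),\qquad H_0=\frac12(w^2-p_t^2)+\frac{L^2}{2r^2}+\frac fr. \ee
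In Mino time \cite{Mino} the unperturbed flow splits into two commuting parts,
\be r^2\{\,\cdot\,,H_0\}=\E+\V,\qquad \E=\{\,\cdot\,,\tfrac12L^2\},\qquad \V=r^2\rho\,\p_r+\Big(\frac{L^2}r+f\Big)\p_w, \ee
where $\rho=w+f'/r$ is the radial velocity.

The constant $Q^{(0)}$ extends over the whole sphere. Both the Schwarzschild and the relativistic Coulomb problem have an open set of bound orbits with a nonconstant periapsis advance. When the advance is an irrational multiple of $\pi$, the orbit is dense in the torus swept out by $\E$ and $\V$. By continuity and analyticity, $\E Q^{(0)}=\V Q^{(0)}=0$ everywhere.

The first equation says that $Q^{(0)}$ depends on $(y,p_A)$ as a polynomial in $\vec L$. The second makes it constant on the closed radial orbits, which are symmetric under $\rho\to-\rho$. It is thus a polynomial in $\rho^2$, or equivalently in $H_0$, with $r$-dependent coefficients. Applying $\V$ once more removes the dependence on $r$. Hence
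\be \label{eq:F} Q^{(0)}=F(\vec L,p_t,H_0) \ee
for a polynomial $F$. This settles the case $a=0$ for all masses and degrees.

\subsection{First order}

Put $G=Q^{(1)}+(wT/r^2)\,\p F/\p H_0$. At order $\varepsilon$, conservation of \eqref{eq:family} reads
\be \label{eq:first} (\E+\V)\,G=w\,\Gamma,\qquad \Gamma\equiv\{F,T\}, \ee
where the bracket is taken on the sphere with $p_t$ and $H_0$ held fixed.

\paragraph{Gravity.} On the surface $H_0=h$ we have
\be \rho^2=p_t^2+\Big(1-\frac1r\Big)\Big(2h-\frac{L^2}{r^2}\Big),\qquad w=\frac{r\rho-p_t}{r-1}. \ee
Take any $h$, any $p_t\ne0$, and any short integral curve of $\E$ with parameter $\tau_1$. Take also the integral curve of $\V$, with parameter $\tau_2$, that reaches $r=1$ at $\tau_2=0$ with $\rho=-p_t$. Along it $r$ is analytic and $w=2/\tau_2+O(1)$. Since $G$ is polynomial in $w$ and analytic across $r=1$, it is meromorphic in $\tau_2$, and
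\be (\p_{\tau_1}+\p_{\tau_2})\,G=\Gamma(\tau_1)\,w(\tau_2). \ee
If $G$ has a pole at $\tau_2=0$, the left side has a pole of order at least two. Otherwise the left side is regular. In neither case can it have a simple pole, so
\be \label{eq:gravcond} \{F,T\}=0. \ee

\paragraph{Gauge theory.} Set $q=1/r$ and $\omega^2=L^2-C^2$. Then $w=\rho+Cq$ and
\be \rho^2=2H_0+p_t^2-\omega^2q^2-2Cp_tq,\qquad \V=-\rho\,\p_q+(\omega^2q+Cp_t)\,\p_\rho. \ee
The $\rho^{j+1}$ term of \eqref{eq:first} gives the $q$-derivative of the $\rho^j$ coefficient of $G$ in terms of higher coefficients and a source polynomial in $q$. By downward induction, $G$ is polynomial in $q$. We can therefore write $G=G_0+\rho\,G_1$, with $G_0$ and $G_1$ polynomial in $q,H_0,p_t,p_A$. The odd and even parts of \eqref{eq:first} are
\be \label{eq:pair} \p_qG_0=\E G_1-\Gamma,\qquad \E G_0-\rho^2\p_qG_1+(\omega^2q+Cp_t)G_1=Cq\,\Gamma. \ee

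Suppose $G_1$ has leading term $g\,q^j$ with $j\geq1$. The $q^{j+1}$ term of the second equation gives
\be \big(\E^2+(j+1)^2L^2\big)g=(j+1)^2C^2g. \ee
The operator on the left raises the degree in $p_A$ by two, so the lowest-degree part of $g$ vanishes, a contradiction. Hence $G_1$ is independent of $q$. The term linear in $q$ now gives
\be (\D-C^2)\,G_1=(\E+C)\,\Gamma,\qquad \D\equiv\E^2+L^2. \ee
It follows that $W=\Gamma-(\E-C)G_1$ satisfies $(\D-C^2)W=L^2\Gamma$.

Take the coefficient of any monomial in $p_t$ and $H_0$, and label the part of degree $d$ in $p_A$ by $[d]$. Then
\be L^2\{F^{[d]},T\}=\D W^{[d]}-C^2W^{[d+2]}. \ee
Set $d=N-2j$, apply $C^{-2j}\D^j$, and sum over $j\ge0$. The right side telescopes to $-C^2W^{[N+2]}$, which vanishes for all large $N$. With $F_j=C^{-2j}F^{[N-2j]}$ we obtain
\be \label{eq:star} \sum_{j\geq0}\D^j\{F_j,T\}=0, \ee
where $F_j(\vec L)$ is a real homogeneous polynomial of degree $N-2j$. Two consecutive values of $N$ account for all of $F$. Each homogeneous part of the gravitational condition \eqref{eq:gravcond} is also of this form, with only $j=0$ present.

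\paragraph{The Kerr case.} Here $T$ is a nonzero multiple of $L_z$, so $\Gamma$ is conserved by the unperturbed flow, and $G$ is defined on the whole sphere. In gauge theory, averaging \eqref{eq:first} along a bound orbit gives $C\langle q\rangle\Gamma=0$. Thus $\{F,L_z\}=0$ in both theories, and $F$ is a polynomial in $p_t$, $H_0$, $L_z$ and $L^2$. These are the limits of the generators in the second row of the table, as required.

\subsection{Solving the condition on the sphere}

It remains to treat $S\not\equiv0$. We show that if \eqref{eq:star} holds and some $F_j$ is nonconstant, then $a$ is symmetric about an axis determined by $S$, and every $F_j$ is a multiple of a power of the corresponding $L_z$. This gives the last two rows of the table.

In the stereographic coordinate,
\be \vec L=\vec\xi(Y)\,p_Y+\text{c.c.},\qquad \vec\xi(Y)=\Big(-\tfrac i2(1-Y^2),\ \tfrac12(1+Y^2),\ iY\Big), \ee
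and
\be \vec\xi(Y)\cdot\vec\xi(Z)=\tfrac12(Y-Z)^2,\qquad \E Y=\vec L\cdot\vec\xi(Y). \ee
The multiples of $\vec\xi(Z)$ are dense in the complex cone $L^2=0$. A polynomial in $\vec L$ therefore vanishes on all of them exactly when $L^2$ divides it.

By \eqref{eq:S}, $\E T=S\,(\E Y)^2+\text{c.c.}$, and rotations act on $S$ as on a quadratic differential. Applying $\E$ to \eqref{eq:star} gives
\be \label{eq:diff} \sum_j\vec\nabla F_j\cdot\D^j\Big[\big(\vec\xi S'+2\vec\xi\,'S\big)(\E Y)^2+\text{c.c.}\Big]=0, \ee
where the gradient is with respect to $\vec L$. Write $\vec\nabla F_j=(L^2)^e\,\vec\Omega_j$ with the common exponent $e$ as large as possible, and divide by $(L^2)^e$.

The identity is polynomial in $p_Y$ and $p_{\bar Y}$, so we may restrict it to the complex locus $p_Y=0$, which $\E$ preserves. There $L^2=0$ and $\E\bar Y=0$, and the conjugate term drops out. Choosing $p_{\bar Y}=\bar Y^{-2}$ gives $\vec L=\vec\xi(Z)$ with $Z=-1/\bar Y$. We find
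\be \label{eq:null} \sum_j\big(\tfrac12\eta^2\p_Y\big)^{2j}\Big[\eta^4\big(B_jS'+2S\,\p_YB_j\big)\Big]=0, \ee
where
\be \eta=Y-Z,\qquad B_j(Y,Z)=\vec\Omega_j\big(\vec\xi(Z)\big)\cdot\vec\xi(Y). \ee
By analyticity this holds for independent $Y$ and $Z$. Since $e$ is maximal, some $B_j$ is not identically zero. Let $j_-$ and $j_+$ be the least and greatest such $j$.

\paragraph{The lowest term determines $S$.} Expand \eqref{eq:null} about $Y=Z$. For $l\ge1$ the operator $(\eta^2\p_Y)^{2j}$ sends $\eta^l$ to a nonzero multiple of $\eta^{l+2j}$. The terms with $j>j_-$ are $O(\eta^{2j_-+6})$, so
\be \label{eq:low} B_{j_-}S'+2S\,\p_YB_{j_-}=O(\eta^2). \ee
Suppose that $F_{j_-}=(L^2)^l\tilde F$ with $l\geq1$ and $\tilde F$ not divisible by $L^2$. Then $B_{j_-}\not\equiv0$ requires $e=l-1$, and $B_{j_-}=l\tilde F(\vec\xi(Z))\,\eta^2$. The left side of \eqref{eq:low} then starts with $4l\tilde FS\eta$, which is impossible.

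So $L^2$ does not divide $F_{j_-}$, and Euler's identity gives $e=0$. Let $d\geq1$ be the degree of $F_{j_-}$ and put $v(Y)=F_{j_-}(\vec\xi(Y))$, a nonzero polynomial. At $\eta=0$, eq.\ \eqref{eq:low} becomes $d\,vS'+2v'S=0$, so
\be \label{eq:Sv} S\propto v^{-2/d}. \ee

\paragraph{The highest term restricts its singularities.} After a rotation we may assume that $v$ has degree $2d$. Continue \eqref{eq:null} analytically toward a zero $Y_0$ of $v$, where $S$ behaves as a negative power of $Y-Y_0$. The most singular contribution is proportional to $B_{j_+}(Y_0,Z)\,\p_Y^{2j_++1}S$, and nothing can cancel it. Hence $B_{j_+}(Y_0,Z)=0$ for all $Z$. But $B_{j_+}$ is at most quadratic in $Y$, so $v$ has at most two distinct zeros.

Reality of $F_{j_-}$ gives $\overline{v(Y)}=\bar Y^{2d}v(-1/\bar Y)$, so the zeros come in antipodal pairs of equal multiplicity. There is thus exactly one pair. Rotating it to $Y=0,\infty$, we get $v=c\,(iY)^d$ and
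\be S\propto Y^{-2}. \ee
This means that $L^2$ divides $F_{j_-}-cL_z^d$. Taking the imaginary part shows that $c$ is real.

\paragraph{The remaining terms.} The differential $Y^{-2}dY^2$ is invariant under rotations about the $z$ axis. We may therefore subtract $cL_z^d$ from $F_{j_-}$ without spoiling \eqref{eq:diff}. After this, every $F_j$ with $j\le j_-$ is divisible by $L^2$. If some $F_j$ is still nonconstant we repeat the argument. The new $j_-$ is larger, because $L^2$ cannot divide $F_{j_-}$. The axis is the same, because it passes through the poles of $S$. The process ends after finitely many steps, and so the original polynomials were $F_j=c_jL_z^{N-2j}$.

Finally, invariance of $S$ gives $\E\{L_z,T\}=0$, and \eqref{eq:star} reduces to
\be \{L_z,T\}\sum_j(N-2j)\,c_j\,L_z^{N-2j-1}(L^2)^j=0. \ee
The sum is nonzero, since $L_z$ and $L^2$ are algebraically independent and some $F_j$ is nonconstant. Hence $\beta$ is axisymmetric, and so is its curl $-2a$. This completes the proof of parts 1 and 2.

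\section{Degree Two at Every Mass}
\label{sec:two}

To prove part 3 we integrate the Killing equation directly. The case $a=0$ is done, and Killing vectors are covered by multiplying them by $p_t$. So we take $f=-\frac12Mu^2$, $a\not\equiv0$, and a homogeneous quadratic constant $K$.

Choose a dyad with $\gamma^{AB}=m^A\bar m^B+\bar m^Am^B$ and $m^A\epsilon_A{}^B=im^B$. Let $\eth=m^AD_A$, acting covariantly on dyad components, and define
\be \zeta=r+ia,\qquad b=i\eth a,\qquad P=m^AP_A,\qquad X=\frac{\bar\zeta}{\zeta}P,\qquad \psi=\tfrac12\big(\zeta^{-2}+\bar\zeta^{-2}\big). \ee
We work where $a$ and $b$ are nonzero. Using $\{P_A,P_B\}=-2aw\,\epsilon_{AB}$ and $\{P_A,r\}=\beta_A$, and transporting the dyad in parallel on the sphere, Hamilton's equations become
\be \label{eq:eom} \begin{aligned}
\dot y^A&=\frac{m^A\bar X}{\zeta^2}+\text{c.c.}, &\qquad \dot\zeta&=p_t+u+\varphi f'+\frac{2b\bar X}{\zeta^2},\\
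\dot u&=\frac{2\varphi X\bar X}{\Sigma}+\psi f, & \dot X&=\frac{2\bar bX^2}{\bar\zeta^3}+\frac12\big(\bar\zeta^{-2}-\zeta^{-2}\big)f'X+\frac{b\bar\zeta f}{\zeta^3}.
\end{aligned} \ee

Write $K=p_t^2K_0+p_tK_1+K_2$, with $K_j$ of degree $j$ in $u,X,\bar X$. In these variables $p_t$ appears only in $\dot r$. The terms of order $p_t^3$, $p_t^2$ and $p_t$ in $\dot K=0$ therefore determine $\p_rK_0$, $\p_rK_1$ and $\p_rK_2$ in turn. Integrating, we find $K_0=K_0(y)$ and
\be K_1=\alpha u+\Big[\Big(\chi+\frac{\eth K_0}\zeta\Big)\bar X+\text{c.c.}\Big],\qquad
K_2=\mathcal A+\mathcal NX\bar X+\big[\mathcal B\bar X+\mathcal G\bar X^2+\text{c.c.}\big], \ee
where
\be \begin{aligned}
\mathcal A&=\mathcal A_0u^2+f\Big(\frac\kappa\zeta+\frac{b\bar\nu}{2\zeta^2}+\text{c.c.}\Big), &\quad
\mathcal N&=\mathcal N_0+\frac{\eth\bar\chi}\zeta+\frac{\bar\eth\chi}{\bar\zeta}+\frac{\alpha+\bar\eth\eth K_0}\Sigma,\\
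\mathcal B&=u\Big(\mathcal B_0+\frac{\eth(\alpha-K_0)}\zeta\Big)-\frac{\nu f'}{2\Sigma}, &
\mathcal G&=\mathcal G_0+\frac{\eth\chi}\zeta+\frac{\eth^2K_0+2b\chi}{2\zeta^2}.
\end{aligned} \ee
Here $\alpha,\chi,\mathcal A_0,\mathcal N_0,\mathcal B_0,\mathcal G_0$ are functions of $y$, and
\be \nu=\eth K_0+2ia\chi,\qquad \kappa=\tfrac12\alpha+b\bar\chi. \ee

The remaining equations are rational in $r$, so we can examine their poles at complex $r$. The part of $\dot K$ independent of $p_t,X,\bar X$ is
\be \label{eq:X0} f\Big(\frac{b\bar\zeta\bar{\mathcal B}}{\zeta^3}+\text{c.c.}\Big)+(u+\varphi f')\,\p_r\mathcal A+\psi f\,\p_u\mathcal A=0. \ee
Its fourth-order pole at $\zeta=0$ has coefficient $(-\frac12-\frac12+\frac14)\,b\bar\nu ff'$, so $\nu=0$. In the third-order pole the two terms containing $\kappa$ cancel. Thus $\bar{\mathcal B}$ vanishes at $\zeta=0$, and $\mathcal B=u\mathcal B_0\bar\zeta/\zeta$. What is left of \eqref{eq:X0} consists of multiples of $\zeta^{-2}$ and $\bar\zeta^{-2}$, together with $ia(\kappa-\bar\kappa)ff'/\Sigma^2$. Only the last term has a residue, so $\kappa$ is real.

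The coefficient of $\bar X$ in $\dot K$ now gives
\be f\left[\frac{2\bar b\zeta\mathcal G}{\bar\zeta^3}+\frac{b(\Sigma\mathcal N-2\kappa)}{\zeta^4}+\frac{\psi\mathcal B_0\bar\zeta}\zeta+\frac{2\varphi\,\eth\kappa}{\zeta^2}\right]+\frac{u^2(2ia\mathcal B_0+\eth\mathcal A_0)}{\zeta^2}=0. \ee
Both $\zeta^2\mathcal G$ and $\Sigma\mathcal N$ are polynomials of degree at most two in $r$. At $\bar\zeta=0$ every term but the first has at most a simple pole, which forces $\mathcal G=\mathcal G_0\bar\zeta^2/\zeta^2$. At $\zeta=0$ only the second term can have a fourth-order pole. So $\Sigma\mathcal N-2\kappa$ vanishes there, and by reality also at $\bar\zeta=0$. This gives $\mathcal N=\mathcal N_0+2\kappa/\Sigma$.

Returning from $X$ to $P$, we see that $r$ enters $K$ only through the term
\be 2\kappa\Big(\frac{P\bar P}\Sigma+\varphi f\Big)=\kappa\,(2H-w^2+p_t^2). \ee
Hence $K=R(y,p_A,w,p_t,H)$ for a function $R$ polynomial in its last four arguments. By \eqref{eq:split}, conservation means that
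\be -2\big[r(w^2-p_t^2-2h)+f\big]\p_wR+\{R,\,I-2wT+w^2J\}=0 \ee
whenever $H=h$. For generic values of the other variables, $H=h$ has two distinct complex roots $r$. The left side is linear in $r$, so it vanishes identically. Therefore $\p_wR=0$, and $R$ commutes with each of $I$, $T$ and $J$.

By section \ref{sec:list}, the same $R$ gives a constant of the gauge theory. Part 1 of the theorem then shows that $R$ is a polynomial in the generators, which proves part 3.

\section{Hidden Symmetry in the Zeroth Copy}
\label{sec:zero}

A particle coupled to the zeroth copy $\varphi$ is described by \eqref{eq:H} with constant $f$. It has all the constants of section \ref{sec:list}, but it can have more.

Take ellipsoidal coordinates $\lambda_1>e_1>\lambda_2>e_2>\lambda_3>e_3$, in which
\be d\vec x^{\,2}=\sum_i\frac{U_i\,d\lambda_i^2}{4\Pi_i},\qquad U_i=\prod_{j\neq i}(\lambda_i-\lambda_j),\qquad \Pi_i=\prod_j(\lambda_i-e_j). \ee
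For $i=1,3$ let $ds_i=d\lambda_i/(2\sqrt{\Pi_i})$. Consider the unit vector
\be n=\frac{\p_{s_1}-\p_{s_3}}{\lambda_1-\lambda_3}, \ee
which points along the classical rulings of the confocal one-sheeted hyperboloids. Its dual one-form is $n^\flat=\lambda_1ds_1+\lambda_3ds_3-\lambda_2\,d(s_1+s_3)$. Both $\lambda_2$ and $s_1+s_3$ are constant along $n$, so $\iota_n\,dn^\flat=0$ and $n$ is geodesic. The transverse metric is
\be d\vec x^{\,2}-(n^\flat)^2=(\lambda_1-\lambda_2)(\lambda_2-\lambda_3)\left[(ds_1+ds_3)^2-\frac{d\lambda_2^2}{4\Pi_2}\right]. \ee
The bracket is invariant along $n$, so $n$ is shear-free and defines a background of section \ref{sec:KS}. Half the logarithmic derivative of the prefactor along $n$ is
\be \varphi=\frac{\sqrt{\Pi_1}}{U_1}+\frac{\sqrt{\Pi_3}}{U_3}. \ee

This potential has St\"ackel form. The Hamilton-Jacobi equation of the scalar particle therefore separates, and there are two commuting quadratic constants besides $p_t$ and $H$. However, $\varphi$ diverges on the focal ellipse $\lambda_1=\lambda_2=e_1$, which is not a circle, so the background is neither Schwarzschild nor Kerr. By the theorem, its single copy has no hidden symmetry of any degree, and its metric has no irreducible stationary Killing tensor of rank two at any $M>0$.

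\section{Discussion}
\label{sec:disc}

We have determined the polynomial constants of motion on both sides of the stationary Kerr-Schild double copy and found that they match. The constants exist because \eqref{eq:split} confines the coupling to the radial bracket. That there are no others depends on the coupling, as the zeroth copy shows.

The generators themselves are not new. Separability in the $\sqrt{\rm Kerr}$ field is contained in Carter's work on Kerr-Newman \cite{Carter} and was studied in flat space by Lynden-Bell \cite{LB}, and its double copy interpretation is due to \cite{BBCV}. For Kerr-NUT-(A)dS, Chawla and Keeler identified the single copies as aligned fields \cite{CK}, and Kol\'a\v r and Krtou\v s found the most general test field that preserves the known tower of constants \cite{KK}. For spinning probes of $\sqrt{\rm Kerr}$, Carter and R\"udiger constants have been constructed through second order in spin \cite{FV,KL}, and to all orders in spin at first order in the charge \cite{KL}. These works begin from a background with a known Killing tensor. Our contribution is the converse, with no assumption of separability, axisymmetry or bounded degree.

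On the side of uniqueness, Will studied which axisymmetric Newtonian and electrostatic fields have a quadratic Carter-like constant \cite{Will}. Killing tensors of bounded rank have been classified or excluded for several other families of spacetimes \cite{Vollmer,KS,Kokkinos}. Our method shares with \cite{KM,Vollmer,KS} the use of the finite type property. It also borrows two classical ideas: Poincar\'e's first-order obstruction to continuing an integral, and Birkhoff's evaluation of a polynomial integral on complex null momenta.

One gap remains within our setting. We have not excluded exceptional masses at degree three and above, although we know of none. We have also not treated constants with explicit time dependence, non-diverging congruences, or solutions whose translation symmetry is null or spacelike. The scaling argument needs only a spherical limit, so it may be useful for the same question with a cosmological constant or in higher dimensions.

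\end{document}
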